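\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}

\title{Normal Moore Spaces and Singular Strong Limit Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tall conjectured that if $\kappa$ is a singular strong limit cardinal, then every normal ${<}\kappa$-collectionwise Hausdorff space of character less than $\kappa$ is $\kappa$-collectionwise Hausdorff. This is known to follow from the Singular Cardinals Hypothesis. Starting from a supercompact cardinal, we prove that the conjecture can fail in any prescribed uncountable cofinality, even for metacompact Moore spaces. We also show that no large cardinals are needed for such an example if $\kappa$ is not required to be a strong limit.
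\end{abstract}

\section*{Introduction}

A subset of a topological space $X$ is called {\bf separated} if its points have pairwise disjoint open neighbourhoods. The space is {\bf $\kappa$-collectionwise Hausdorff}, or $\kappa$-cwH, if each closed discrete set of cardinality at most $\kappa$ is separated. It is {\bf ${<}\kappa$-cwH} if it is $\lambda$-cwH for all $\lambda<\kappa$. Tall conjectured that normal spaces obey the following singular compactness principle (see \cite{Ke} and \cite{Ta}):

\begin{quote}
If $\kappa$ is a singular strong limit cardinal, and $X$ is a normal ${<}\kappa$-cwH space of character less than $\kappa$, then $X$ is $\kappa$-cwH.
\end{quote}

The earlier results on this question are as follows.

\begin{enumerate}
\item {\em The conjecture is true if $\kappa$ has countable cofinality.} This is because a countable discrete family of closed sets in a normal space has pairwise disjoint open neighbourhoods.

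\item {\em It is true under GCH.} The argument is the singular step in Fleissner's proof that, in $L$, normal spaces of character at most $2^{\aleph_0}$ are collectionwise Hausdorff. Watson obtained the corresponding step for countably paracompact spaces. (See \cite{F74} and \cite{F83}.)

\item {\em It is true under the Singular Cardinals Hypothesis.} This was proved by Kemoto \cite{Ke}, both for normal and for countably paracompact spaces.

\item {\em Without normality, compactness can fail at a singular cardinal.} Fleissner and Shelah \cite{FS} constructed consistent examples, some of them first countable.
\end{enumerate}

As far as we know, it has remained open whether the conjecture is provable in ZFC. We show that it is not, provided that a supercompact cardinal is consistent.

\begin{theorem}\label{main}
Let $\theta$ be a regular uncountable cardinal and let $\kappa>\theta$ be supercompact. There is a generic extension, preserving cardinals and cofinalities up to $\theta$, in which $\kappa$ is a strong limit cardinal of cofinality $\theta$ and there is a normal metacompact Moore space of cardinality $\kappa$ which is ${<}\kappa$-cwH but not $\kappa$-cwH. Every subspace of cardinality less than $\kappa$ is metrizable. In addition, we can have $2^\kappa=\kappa^+$.
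\end{theorem}

By Kemoto's theorem, the conjecture is therefore independent, and some large cardinal assumption is unavoidable. A normal Moore space is perfectly normal, and so countably paracompact. Thus the countably paracompact form of the conjecture fails in the same model.

Two classical sources of normal non-metrizable Moore spaces are $Q$-sets (Bing \cite{Bi}, Heath \cite{He}) and uniformization of ladder systems (Devlin and Shelah \cite{DS}). Our space uses a $Q$-set together with a uniformization property of a family of $\kappa^+$ functions on $\theta$. In section~\ref{space} we construct the space from these objects, without any forcing. In sections~\ref{coding} and~\ref{magidor} we show that canonical functions, restricted to a Magidor club, form such a family over a suitably prepared ground model. Section~\ref{ccc} deals with cardinals which need not be strong limits; it gives an example at $\aleph_{\omega_1}$ from the consistency of ZFC alone.

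\section*{Preliminaries}

Throughout, $\theta$ is a regular uncountable cardinal and $\lim(\theta)$ is the set of non-zero limit ordinals below it. A club is a closed unbounded set. Functions are identified with their graphs.

All our examples have the following familiar form. A {\bf graph space} is a disjoint union $X=D\cup L$, where each element of $L$, called a {\bf link}, has two distinct {\bf ends} in $D$. For each $x\in D$ we are given a decreasing sequence of sets $L_n(x)$ ($n<\omega$) of links having $x$ as an end. We require that for any two distinct $x,x'\in D$ there is an $n$ such that $L_n(x)$ contains no link with ends $x,x'$. Links are isolated, and the sets
\[ U_n(x)=\{x\}\cup L_n(x) \]
form a neighbourhood base at $x$. Thus $D$ is closed and discrete. A function $k\colon D\to\omega$ {\bf separates} $x$ and $x'$ if $U_{k(x)}(x)\cap U_{k(x')}(x')=\emptyset$. Any pointwise larger function then separates them too.

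\begin{lemma}\label{graph}
Every graph space $X=D\cup L$ is a metacompact Moore space. Moreover:

(i) if for each $c\colon D\to2$ some function separates all pairs $x,x'$ with $c(x)\ne c(x')$, then $X$ is normal;

(ii) if each subset of $D$ of cardinality less than $\kappa$ is separated, then $X$ is ${<}\kappa$-cwH and its subspaces of cardinality less than $\kappa$ are metrizable.
\end{lemma}

\begin{proof}
The requirement on the $L_n(x)$ makes each $U_n(x)$ and each singleton in $L$ clopen, and gives $\bigcap_nU_n(x)=\{x\}$. So $X$ is regular and Hausdorff. The covers $\{U_n(x):x\in D\}\cup\{\{l\}:l\in L\}$ form a development. Any open cover is refined by the singletons in $L$ together with one basic neighbourhood of each $x\in D$, and no point is in more than three of these sets.

For (i), let $H$ and $K$ be disjoint closed sets. The hypothesis gives disjoint open sets $O\supseteq D\cap H$ and $O'\supseteq D\setminus H$. Then $(O\setminus K)\cup(H\cap L)$ and $(O'\setminus H)\cup(K\cap L)$ are disjoint open neighbourhoods of $H$ and $K$.

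For (ii), let $|Y|<\kappa$ and take pairwise disjoint basic neighbourhoods of the points of $Y\cap D$. If $Y$ is closed and discrete, removing the closed set $Y\cap L$ from them shows that $Y$ is separated. In general, their traces on $Y$ and the remaining singletons partition $Y$ into relatively open sets. Each piece is regular and first countable with at most one non-isolated point, and so is metrizable. Hence $Y$ is metrizable.
\end{proof}

A {\bf $Q$-set} is a subspace of ${}^\omega2$ all of whose subsets are relatively $F_\sigma$. Under Martin's Axiom every subset of ${}^\omega2$ of cardinality less than $2^{\aleph_0}$ is a $Q$-set (see \cite{MS}). We use $Q$-sets through the following standard fact.

\begin{lemma}\label{Q}
Let $\langle r_\delta:\delta\in S\rangle$ enumerate a $Q$-set without repetition. For each $A\subseteq S$ there is $m_A\colon S\to\omega$ such that whenever $\delta\in A$ and $\delta'\in S\setminus A$, the sequences $r_\delta$ and $r_{\delta'}$ differ below $\max\{m_A(\delta),m_A(\delta')\}$.
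\end{lemma}

\begin{proof}
Write $\{r_\delta:\delta\in A\}=\bigcup_nF_n$ and $\{r_\delta:\delta\notin A\}=\bigcup_nF'_n$ as increasing unions of relatively closed sets. If $n$ is least with $r_\delta\in F_n$, choose $m_A(\delta)$ so that no member of $F'_n$ extends $r_\delta\rest m_A(\delta)$. Proceed symmetrically for $\delta\notin A$. Given $\delta$ and $\delta'$ as in the statement, the choice made for the one with the larger $n$ (or either one, in case of equality) gives the conclusion.
\end{proof}

Call $S\subseteq\lim(\theta)$ {\bf non-reflecting} if its members have cofinality $\omega$ and $S\cap\gamma$ is non-stationary in $\gamma$ for each $\gamma<\theta$ of uncountable cofinality. For example, $\lim(\omega_1)$ is a non-reflecting stationary subset of $\omega_1$. The next lemma is also standard.

\begin{lemma}\label{thin}
If $T\subseteq\lim(\theta)$ is non-reflecting and non-stationary, there is a regressive function $h$ on $T$ such that for each $\delta\in T$ the set $\{\delta'\in T:h(\delta')<\delta<\delta'\}$ is finite.
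\end{lemma}

\begin{proof}
We find such a function $h_\gamma$ for $T\cap\gamma$ by induction on $\gamma\le\theta$. A successor step adds at most one point, which we send to $0$. At a limit $\gamma$, take a continuous increasing sequence $\langle\gamma_i\rangle$, cofinal in $\gamma$, which starts at $0$ and avoids $T$. For $\delta\in T$ with $\gamma_i<\delta<\gamma_{i+1}$, put $h_\gamma(\delta)=\max\{\gamma_i,h_{\gamma_{i+1}}(\delta)\}$.
\end{proof}

Let $B$ be a set of ordinal-valued functions with domain $\theta$. A {\bf node} of $B$ is a pair $(j,b(j))$ with $b\in B$ and $j<\theta$; its {\bf height} is $j$. We call $B$ a {\bf continuous family} if
\begin{enumerate}
\item[(a)] any two distinct members of $B$ differ at all sufficiently large $j<\theta$;
\item[(b)] for $b,b'\in B$ and $\delta\in\lim(\theta)$, we have $b(\delta)=b'(\delta)$ if and only if $b(j)=b'(j)$ for all sufficiently large $j<\delta$.
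\end{enumerate}

Suppose that $c\colon B\to\mu$ and that $u$ maps the nodes into $\mu$. We say that $u$ is {\bf correct} at a node $x$ of limit height $\delta$ if there is $b\in B$ such that $x\in b$ and
\[ u(j,b(j))=c(b)\quad\text{for all sufficiently large }j<\delta. \]
The family satisfies {\bf club uniformization for $\mu$ colours} if for every $c\colon B\to\mu$ there are a function $u$ and a club $E\subseteq\lim(\theta)$ such that $u$ is correct at every node whose height is in $E$. This is a variant of monochromatic uniformization of ladder systems, for which see \cite{EMS}. Note that one club must serve for all the nodes.

\section{The space}\label{space}

\begin{theorem}\label{construction}
Let $\kappa>\theta$ be a strong limit cardinal. Suppose that there are

(i) a non-reflecting stationary subset $S$ of $\theta$;

(ii) a $Q$-set of cardinality $\theta$;

(iii) a continuous family $B$, with more than $\kappa$ members and at most $\kappa$ nodes, which satisfies club uniformization for $\mu$ colours for all $\mu<\kappa$.

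Then there is a normal metacompact Moore space of cardinality $\kappa$ which is ${<}\kappa$-cwH but not $\kappa$-cwH, and whose subspaces of smaller cardinality are all metrizable.
\end{theorem}

\begin{proof}
Enumerate the $Q$-set without repetition as $\langle r_\delta:\delta\in S\rangle$. For each $\delta\in S$ fix an increasing cofinal map $\eta_\delta\colon\omega\to\delta$. Let $D$ be the set of nodes with height in $S$, and for each $x\in D$ fix $b_x\in B$ with $x\in b_x$.

Say that points $x,x'\in D$ of heights $\delta,\delta'$ {\bf split at} $j$ if
\[ j<\min\{\delta,\delta'\},\qquad b_x(j)=b_{x'}(j),\qquad b_x(j+1)\ne b_{x'}(j+1). \]
The links with ends $x,x'$ are the pairs $(\{x,x'\},j)$ such that $\delta\ne\delta'$ and $x,x'$ split at $j$. We put such a link in $L_n(x)$ when
\[ j\ge\eta_\delta(n)\quad\text{and}\quad r_\delta\rest n=r_{\delta'}\rest n. \]
Since the $r_\delta$ are distinct, this defines a graph space $X$, and $|X|\le\kappa$. A function $k$ fails to separate distinct points $x,x'$ of heights $\delta,\delta'$ exactly when both of the following hold:
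\begin{gather}
\delta\ne\delta',\text{ and $r_\delta$ and $r_{\delta'}$ agree below }\max\{k(x),k(x')\};\label{one}\\
\text{$x$ and $x'$ split at some }j\ge\max\{\eta_\delta(k(x)),\eta_{\delta'}(k(x'))\}.\label{two}
\end{gather}
We first show that the heights outside a club cause no difficulty.

\begin{lemma}\label{levels}
For every club $E\subseteq\theta$ there is $k_E\colon D\to\omega$ which separates any two distinct points of $D$ whose heights are not both in $E$.
\end{lemma}

\begin{proof}
Let $h$ be given by Lemma~\ref{thin} for $T=S\setminus E$. For $x$ of height $\delta$ choose $n=k_E(x)\ge m_{S\cap E}(\delta)$. If $\delta\in T$, take $n$ so large that also $\eta_\delta(n)\ge h(\delta)$, and $r_\delta\rest n\ne r_{\delta'}\rest n$ for the finitely many $\delta'\in T$ with $h(\delta')<\delta<\delta'$.

If two points have the same height, or exactly one of their heights is in $E$, then (\ref{one}) fails. Suppose that their heights are $\delta<\delta'$, both in $T$. If $h(\delta')<\delta$, then (\ref{one}) fails again. If $h(\delta')\ge\delta$, then (\ref{two}) fails, since the points can split only below $\delta$.
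\end{proof}

{\em The space is normal.} Let $c\colon D\to2$. Give each $b\in B$ the colour
\[ A_b=\{\delta\in S:c(\delta,b(\delta))=1\}. \]
There are at most $2^\theta<\kappa$ colours, so let $u$ and $E$ be given by club uniformization. Consider $x\in D$ of height $\delta\in E$. Let $b$ witness that $u$ is correct at $x$, and put $A(x)=A_b$. Then $\delta\in A(x)$ if and only if $c(x)=1$. By continuity, $b$ and $b_x$ agree at all sufficiently large $j<\delta$. Hence we can choose $k(x)\ge\max\{k_E(x),m_{A(x)}(\delta)\}$ so that
\[ u(j,b_x(j))=A(x)\quad\text{whenever }\eta_\delta(k(x))\le j<\delta. \]
At the remaining points of $D$ let $k$ agree with $k_E$.

Suppose that $c(x)=1$, $c(x')=0$, and $k$ does not separate $x$ and $x'$. Their heights $\delta,\delta'$ then lie in $E$. For $j$ as in (\ref{two}),
\[ A(x)=u(j,b_x(j))=u(j,b_{x'}(j))=A(x'). \]
This set $A$ contains $\delta$ and not $\delta'$, while $k(x)\ge m_A(\delta)$ and $k(x')\ge m_A(\delta')$. By Lemma~\ref{Q} this contradicts (\ref{one}). So $X$ is normal by Lemma~\ref{graph}(i).

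\medskip
{\em Small subsets of $D$ are separated.} Let $W\subseteq D$ with $|W|<\kappa$. The set of nodes $M=\bigcup_{x\in W}b_x$ has cardinality less than $\kappa$. This time give $b\in B$ the colour $b\cap M$, which is a partial function on $\theta$. There are at most $2^{|M|}<\kappa$ colours; let $u$ and $E$ be given by club uniformization.

Let $x\in W$ have height $\delta\in E$, and let $b$ witness correctness at $x$. For all sufficiently large $j<\delta$ we have $u(j,b_x(j))=b\cap M$ and $b(j+1)=b_x(j+1)$. Since $b_x\subseteq M$, we can choose $k(x)\ge k_E(x)$ so that
\[ u(j,b_x(j))\text{ is a function which maps }j+1\text{ to }b_x(j+1) \]
whenever $\eta_\delta(k(x))\le j<\delta$. Elsewhere let $k$ agree with $k_E$. Two points of $W$ with heights in $E$ cannot satisfy (\ref{two}), because their common node at height $j$ determines the value at $j+1$ for both. All other pairs are separated by $k_E$. Thus $W$ is separated.

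\medskip
{\em The set $D$ is not separated.} Let $k\colon D\to\omega$ be arbitrary, and fix $b\in B$. For $\delta\in S$ and $x=(\delta,b(\delta))$, continuity gives an ordinal $i$ with $\eta_\delta(k(x))\le i<\delta$ such that $b$ and $b_x$ agree on $[i,\delta)$. By Fodor's lemma there is a stationary set $S_b\subseteq S$ on which $i$ has a constant value $i_b$ and the finite sequence $r_\delta\rest k(x)$ has a constant value $\sigma_b$.

There are at most $\kappa$ triples $(\sigma_b,i_b,b(i_b))$. So there are distinct $b,b'\in B$ with the same triple, say $(\sigma,i,\nu)$. By (a), $b$ and $b'$ differ somewhere above $i$, and by (b) the least such place is a successor, $j+1$. Thus $j\ge i$, $b(j)=b'(j)$ and $b(j+1)\ne b'(j+1)$. Pick $\delta\in S_b$ and $\delta'\in S_{b'}$ with $j+1<\delta<\delta'$, and let $x=(\delta,b(\delta))$ and $x'=(\delta',b'(\delta'))$. Then $j$ witnesses (\ref{two}). Also (\ref{one}) holds, because
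\[ r_\delta\rest k(x)=\sigma=r_{\delta'}\rest k(x'). \]
So $k$ does not separate $x$ and $x'$.

It follows that $|D|=\kappa$ and that $X$ is not $\kappa$-cwH. The remaining assertions follow from Lemma~\ref{graph}.
\end{proof}

\section{Coding subsets of $\kappa^+$}\label{coding}

In this section $\kappa$ is inaccessible. For each $\xi<\kappa^+$ fix a map $e_\xi$ from a subset of $\kappa$ onto $\xi$. For $\alpha<\kappa$ put
\[ N_\xi(\alpha)=e_\xi[\alpha],\qquad f_\xi(\alpha)=\otp N_\xi(\alpha). \]
These are the usual canonical functions, and $|f_\xi(\alpha)|\le|\alpha|$. We recall the two properties that we need.

\begin{lemma}\label{canonical}
(i) For each $\xi<\kappa^+$ there is a club of $\alpha<\kappa$ such that $\zeta\mapsto f_\zeta(\alpha)$ is the order isomorphism of $N_\xi(\alpha)$ onto $f_\xi(\alpha)$. In particular, if $\zeta<\xi$, then $f_\zeta<f_\xi$ on a club.

(ii) Let $\alpha<\kappa$ be regular and uncountable. If $f_\zeta(\alpha)=f_\xi(\alpha)$, then $f_\zeta=f_\xi$ on a club in $\alpha$. If $f_\zeta(\alpha)<f_\xi(\alpha)$, then $f_\zeta<f_\xi$ on a club in $\alpha$.
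\end{lemma}

\begin{proof}
Two continuous increasing chains of regular uncountable length $\lambda$, consisting of sets of size less than $\lambda$ and having the same union, agree on a club. Hence for $\zeta<\xi$ we have $N_\zeta(\alpha)=N_\xi(\alpha)\cap\zeta$ on a club. By diagonal intersection, for club many $\alpha$ this holds for all $\zeta\in N_\xi(\alpha)$. This gives (i).

For (ii), let $\pi$ map $N_\zeta(\alpha)$ isomorphically onto an initial segment $J$ of $N_\xi(\alpha)$. Then $\pi[N_\zeta(\beta)]=J\cap N_\xi(\beta)$ for club many $\beta<\alpha$. In the first case $J=N_\xi(\alpha)$. In the second, $N_\xi(\beta)$ has an element above $J$ for all sufficiently large $\beta<\alpha$.
\end{proof}

Consider the following statement.

\begin{quote}
$(*)$\quad For every $H\subseteq\kappa^+$ there is a sequence $\langle Y^\alpha:\alpha<\kappa\rangle$ such that, for each $\xi<\kappa^+$, the equivalence
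\[ f_\xi(\alpha)\in Y^\alpha\iff\xi\in H \]
holds for club many $\alpha<\kappa$.
\end{quote}

It implies that the ultrapower by any normal measure on $\kappa$ contains all subsets of $\kappa^+$. The consistency of a normal measure with that property is due to Cummings \cite{Cu}. We obtain $(*)$ by almost disjoint coding (compare \cite{MS}) along a generic club. The chain condition argument is the one used for generalizations of Martin's Axiom (see \cite{Ba}).

\begin{theorem}\label{prep}
There is a ${<}\kappa$-directed closed, $\kappa^+$-c.c.\ poset which forces $(*)$.
\end{theorem}

\begin{proof}
For each pair $\zeta<\xi<\kappa^+$ fix a club on which $f_\zeta<f_\xi$. For $a\in[\kappa^+]^{<\kappa}$ let $K(a)$ be the intersection of the clubs for the pairs from $a$, with $K(a)=\kappa$ if $|a|\le1$.

Given $H\subseteq\kappa^+$, let $Q(H)$ consist of the triples $(s,y,a)$ where $s$ is a closed bounded subset of $\kappa$, $y$ maps $s$ to bounded subsets of $\kappa$, and $a\in[\kappa^+]^{<\kappa}$. A triple $(s',y',a')$ extends $(s,y,a)$ if $s'$ end-extends $s$, $y'\supseteq y$, $a'\supseteq a$, and every $\alpha\in s'\setminus s$ belongs to $K(a)$ and satisfies
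\[ f_\xi(\alpha)\in y'(\alpha)\iff\xi\in H\qquad(\xi\in a). \]
We can always enlarge $a$. We can also add to $s$ any $\alpha\in K(a)$ above $s$, by setting
\begin{equation}\label{value}
y(\alpha)=\{f_\xi(\alpha):\xi\in a\cap H\}.
\end{equation}
So the first coordinates of a generic filter give a club, and the second coordinates give a witness to $(*)$ for $H$. Two conditions $(s,y,a)$ and $(s,y,a')$ have the common extension $(s,y,a\cup a')$.

Given a non-empty directed set of fewer than $\kappa$ conditions, take coordinatewise unions $(s,y,a)$. If one of the first coordinates is the longest, this triple is a common extension. Otherwise let $\alpha=\sup s$. For each member $(s_0,y_0,a_0)$ of the set, $s\setminus s_0\subseteq K(a_0)$, so $\alpha\in K(a_0)$. By directedness $\alpha\in K(a)$, and we get a common extension by adding $\alpha$ as in (\ref{value}). Thus $Q(H)$ is ${<}\kappa$-directed closed. Observe that this common extension depends only on the given conditions and on $a\cap H$.

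Let $\lambda=(2^{\kappa^+})^+$. Iterate posets $Q(\dot H_\gamma)$, $\gamma<\lambda$, with supports of size less than $\kappa$. Each stage $\PP_\gamma$ ($\gamma\le\lambda$) is ${<}\kappa$-directed closed. Call a condition {\bf determined} if its coordinates are canonical names for ground model triples.

The determined conditions are dense. Indeed, given $p_0$, use closure to choose successive extensions $p_n$ such that, for every $\gamma$ in the support of $p_n$, the condition $p_{n+1}\rest\gamma$ decides the value $(s,y,a)$ of $p_n(\gamma)$ and the set $a\cap\dot H_\gamma$. For $\gamma$ in the union of the supports, let $p(\gamma)$ name the common extension computed from these decided values as in the last paragraph but one. By induction on $\gamma$, $p\rest\gamma$ is a condition extending every $p_n\rest\gamma$.

Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma shows that among any $\kappa^+$ determined conditions there are two which have the same $s$ and $y$ at every coordinate common to their supports. These two are compatible. Hence each $\PP_\gamma$ is $\kappa^+$-c.c.\ and has a dense subset of size at most $\lambda$. Every subset of $\kappa^+$ in the final extension appears at a stage before $\lambda$. As $\lambda^{\kappa^+}=\lambda$, we can choose the names $\dot H_\gamma$ so that every such subset is treated. A witness to $(*)$ for $H$ remains one in later extensions, so $\PP_\lambda$ forces $(*)$.
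\end{proof}

\section{Consistency of club uniformization}\label{magidor}

Suppose now that $\kappa>\theta$ is supercompact. Then there is a coherent sequence of normal measures with $o(\kappa)=\theta$ and $o(\alpha)<\theta$ for $\alpha<\kappa$. Let $\MM$ be the associated Magidor forcing \cite{Ma}, in the presentation of \cite[\S5.2]{Gi}, which we recall.

Let $F$ be the intersection of the measures of the sequence on $\kappa$. It is a normal $\kappa$-complete filter, containing the clubs and the set $I$ of inaccessibles between $\theta$ and $\kappa$. A condition is a sequence
\[ \langle(\alpha_0,A_0),\dots,(\alpha_{n-1},A_{n-1}),(\kappa,A)\rangle, \]
where $\alpha_0<\dots<\alpha_{n-1}$ are in $I$. Here $A_i\subseteq I\cap\alpha_i$ belongs to all the measures of the sequence on $\alpha_i$ (and is empty if there are none), $A\subseteq I$ belongs to $F$, and each set lies above the preceding ordinal. A condition is extended by shrinking its sets and inserting finitely many pairs $(\beta,A')$, where $\{\beta\}\cup A'$ is contained in the set of the next old pair. An extension is {\bf direct} if no pair is inserted.

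We write a condition as $(t,A)$, where the {\bf stem} $t$ consists of all the pairs except the last. For $t\ne\emptyset$ let $\beta(t)$ be the largest of its ordinals $\alpha_i$. Conditions with the same stem are compatible, and fewer than $\kappa$ stems have any given value of $\beta(t)$. Let $G$ be generic, and let $C$ be the set of the ordinals $\alpha_i$ in the stems of members of $G$. We use the following facts from \cite{Ma} and \cite{Gi}.
\begin{enumerate}
\item[(M1)] Given a condition and a sentence of the forcing language, some direct extension of the condition decides the sentence.
\item[(M2)] $\MM$ preserves cardinals, keeps $\kappa$ a strong limit, and adds no subsets of $\theta$.
\item[(M3)] $C$ is a club in $\kappa$ of order type $\theta$.
\item[(M4)] If $\alpha$ is $\kappa$ or a limit point of $C$, then every ground model club in $\alpha$ contains all sufficiently large members of $C\cap\alpha$.
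\end{enumerate}
Let $\langle\kappa_j:j<\theta\rangle$ enumerate $C$ in increasing order, and define
\[ b_\xi(j)=f_\xi(\kappa_j),\qquad B=\{b_\xi:\xi<\kappa^+\}. \]
For related results in countable cofinality, on recovering all subsets of $\kappa^+$ from a scale, see Chen \cite{Ch}.

\begin{theorem}\label{unif}
If $(*)$ holds in $V$, then in $V[G]$ the set $B$ is a continuous family with $\kappa^+$ members and at most $\kappa$ nodes, and it satisfies club uniformization for $\mu$ colours for every $\mu<\kappa$.
\end{theorem}

\begin{proof}
By Lemma~\ref{canonical}(i) and (M4), if $\zeta<\xi$ then $b_\zeta(j)<b_\xi(j)$ for all sufficiently large $j$. Each $\kappa_\delta$ is regular in $V$, so Lemma~\ref{canonical}(ii) and (M4) give clause (b) of continuity. The nodes lie in $\theta\times\kappa$.

Fix $0<\mu<\kappa$ and a colouring of $B$, which we regard as a function $c\colon\kappa^+\to\mu$. The first step is to uniformize $c$ with a single threshold for each small set in the ground model.

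\begin{lemma}\label{threshold}
There is a function $u$ from the nodes into $\mu$ such that for every $Z\in([\kappa^+]^{<\kappa})^V$ there is $j_Z<\theta$ with
\[ u(j,b_\xi(j))=c(\xi)\quad\text{for all }\xi\in Z\text{ and }j_Z<j<\theta. \]
\end{lemma}

\begin{proof}
Let $\dot c$ be a name for $c$ which is forced to be a function from $\kappa^+$ to $\mu$. Working in $V$, for each non-empty stem $t$ and each $\rho<\mu$ let
\[ H_{t,\rho}=\{\xi<\kappa^+:(t,A)\Vdash\dot c(\xi)=\rho\text{ for some }A\}. \]
Apply $(*)$ to obtain a sequence $\langle Y^\alpha_{t,\rho}:\alpha<\kappa\rangle$ and clubs $K_{t,\rho,\xi}$ such that
\begin{equation}\label{decode}
f_\xi(\alpha)\in Y^\alpha_{t,\rho}\iff\xi\in H_{t,\rho}\qquad(\alpha\in K_{t,\rho,\xi}).
\end{equation}
Choose also a condition $(t,A_{t,\rho,\xi})$, taking one which decides ``$\dot c(\xi)=\rho$'' if some condition with stem $t$ does so. Since conditions with the same stem are compatible, it forces $\dot c(\xi)=\rho$ if and only if $\xi\in H_{t,\rho}$.

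In $V[G]$ let $T_j$ be the set of stems $t$ of members of $G$ with $\beta(t)=\kappa_j$. Define $u(j+1,\nu)$ to be the least $\rho$ such that
\[ \nu\in Y^{\kappa_{j+1}}_{t,\rho}\quad\text{for some }t\in T_j. \]
For a node $x$ of limit height $\delta$, take $b\in B$ with $x\in b$, and let $u(x)$ be the eventual value of $u(j+1,b(j+1))$ for $j<\delta$. By continuity the choice of $b$ is irrelevant. Wherever these instructions give no value, let $u$ be $0$.

Now fix $Z$. Let $A^*$ be the set of $\alpha\in I$ which belong to $A_{t,\rho,\xi}\cap K_{t,\rho,\xi}$ for all $\xi\in Z$, all $\rho<\mu$ and all non-empty stems $t$ with $\beta(t)<\alpha$. This set is defined in $V$, and it is in $F$ by $\kappa$-completeness and normality. By density there is $(s,A)\in G$ with $s\ne\emptyset$ and $A\subseteq A^*$. Define $j_Z$ by $\kappa_{j_Z}=\beta(s)$. We claim that for $j\ge j_Z$, $\xi\in Z$ and $\rho<\mu$,
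\begin{equation}\label{truth}
c(\xi)=\rho\iff\xi\in H_{t,\rho}\text{ for some }t\in T_j.
\end{equation}

Write $\beta=\kappa_j$. If $t\in T_j$, take a member of $G$ which extends both $(s,A)$ and a condition with stem $t$. All its ordinals and sets between $\beta$ and $\kappa$ are drawn from $A^*$, so it extends $(t,A^*\setminus(\beta+1))$. It follows that
\begin{equation}\label{inG}
(t,A_{t,\rho,\xi})\in G\quad\text{for every }t\in T_j.
\end{equation}
This proves the implication from right to left in (\ref{truth}).

For the converse, suppose $c(\xi)=\rho$. For a condition $q$ in whose stem $\beta$ occurs, let $t(q)$ consist of its pairs up to and including the one at $\beta$. Then $q$ extends $(t(q),I\setminus(\beta+1))$. By (M1), this last condition has a direct extension $(t',A')$ which decides ``$\dot c(\xi)=\rho$''. Replacing $t(q)$ by $t'$ in $q$ gives an extension of $q$. By genericity, therefore, there is $q\in G$, with $\beta$ in its stem, such that some condition with stem $t=t(q)$ decides this sentence. Then $t\in T_j$, and $(t,A_{t,\rho,\xi})$ decides the sentence. By (\ref{inG}) it forces $\dot c(\xi)=\rho$. This proves (\ref{truth}).

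Since $\kappa_{j+1}\in A\subseteq A^*$, equivalence (\ref{decode}) applies with $\alpha=\kappa_{j+1}$ for all $t\in T_j$, $\rho<\mu$ and $\xi\in Z$. Together with (\ref{truth}) it gives $u(j+1,b_\xi(j+1))=c(\xi)$ for all $j\ge j_Z$. The conclusion at limit heights above $j_Z$ now follows from the definition of $u$.
\end{proof}

We show that this function $u$ is correct at all nodes on a club of heights. If not, there are a stationary set $T\subseteq\lim(\theta)$ and, for each $\delta\in T$, a node $(\delta,\nu_\delta)$ at which $u$ is not correct. Note that $|\nu_\delta|\le\kappa_\delta$.

There is $\xi<\kappa^+$ such that $\nu_\delta<b_\xi(\delta)$ for stationarily many $\delta\in T$. To see this we use the counting argument from the proof of Silver's theorem (see \cite[Chapter 8]{Je}). Suppose there is no such $\xi$, and fix injections $h_\delta\colon\nu_\delta+1\to\kappa_\delta$. For each $\xi$ the function $\delta\mapsto h_\delta(b_\xi(\delta))$ is then defined on a stationary set. Since $\kappa_\delta=\sup_{j<\delta}\kappa_j$, Fodor's lemma shows that its restriction to some stationary set takes values in a single $\kappa_j$. As $\kappa$ is a strong limit, there are only $\kappa$ partial functions from $\theta$ to $\kappa$ with bounded range. So two different values of $\xi$ give the same restriction. The corresponding members of $B$ agree on an unbounded set, which is impossible.

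Fix such a $\xi$. By (M4), $\kappa_\delta$ belongs to the club of Lemma~\ref{canonical}(i) for all sufficiently large $\delta$. So for stationarily many $\delta\in T$ there is $\zeta_\delta\in N_\xi(\kappa_\delta)$ with $b_{\zeta_\delta}(\delta)=\nu_\delta$. We have $N_\xi(\kappa_\delta)=\bigcup_{j<\delta}N_\xi(\kappa_j)$. By Fodor's lemma again, there is $j<\theta$ such that
\[ \zeta_\delta\in Z=N_\xi(\kappa_j) \]
for stationarily many $\delta\in T$. The set $Z$ belongs to $V$ and has cardinality less than $\kappa$ there. Take one of these $\delta$ above $j_Z$. By Lemma~\ref{threshold}, $b_{\zeta_\delta}$ witnesses that $u$ is correct at $(\delta,\nu_\delta)$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\theta=\omega_1$, let $S=\lim(\omega_1)$. Otherwise add a non-reflecting stationary set $S\subseteq\theta$ by the usual forcing with initial segments, which adds no sequences of length less than $\theta$. Next force Martin's Axiom and $2^{\aleph_0}>\theta$ with a c.c.c.\ poset of size less than $\kappa$. Then $S$ is still stationary and non-reflecting, and there is a $Q$-set of cardinality $\theta$. Both posets are small, so $\kappa$ is still supercompact.

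By Laver's theorem \cite{La}, a further forcing makes the supercompactness of $\kappa$ indestructible by ${<}\kappa$-directed closed forcing. Starting the preparation above $\theta$, we can arrange that it adds no subsets of $\theta$. Now force with the poset of Theorem~\ref{prep}. In the resulting model $\kappa$ is supercompact and $(*)$ holds. Finally, force with $\MM$.

The last three forcings add no subsets of $\theta$, so $S$ and the $Q$-set keep their properties. By (M2) and (M3), $\kappa$ is a strong limit of cofinality $\theta$. Theorems~\ref{unif} and~\ref{construction} now give the required space $X$.

To obtain $2^\kappa=\kappa^+$ as well, collapse $2^\kappa$ to $\kappa^+$ with conditions of size at most $\kappa$. This adds no $\kappa$-sequences, hence no subsets of $X$ and no functions from $D$ to $\omega$. So $D$ is still not separated, and the hypotheses of Lemma~\ref{graph} still hold.
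\end{proof}

\section{Without large cardinals}\label{ccc}

The need for large cardinals in Theorem~\ref{main} comes entirely from the requirement that $\kappa$ be a strong limit. If the continuum may be large, we can add the space generically and then make it normal with finite conditions. (Compare the construction of a generic $Q$-set in \cite{FM}.) The following applies, for example, to $\kappa=\aleph_{\omega_1}$.

\begin{theorem}\label{cccthm}
For every cardinal $\kappa$ of uncountable cofinality there is a c.c.c.\ extension containing a normal metacompact Moore space of cardinality $\kappa$ which is ${<}\kappa$-cwH but not $\kappa$-cwH.
\end{theorem}

\begin{proof}
A function $w\colon[\kappa]^2\to\omega$ defines a graph space with $D=\kappa$, $L=[\kappa]^2$ and $L_n(x)=\{\{x,y\}:w(x,y)>n\}$. In this space $k$ separates $x$ and $y$ exactly when $w(x,y)\le\max\{k(x),k(y)\}$.

We use a finite support iteration of length $(2^\kappa)^+$. Stage $0$ adds $w$ by finite partial functions. At each stage $\gamma>0$ we have a set $\Gamma_\gamma\subseteq[\kappa]^2$ of one of two kinds:
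\begin{enumerate}
\item $\Gamma_\gamma=\{\{x,y\}:c_\gamma(x)\ne c_\gamma(y)\}$, where $c_\gamma\colon\kappa\to2$ is in the current model;
\item $\Gamma_\gamma=[W_\gamma]^2$, where $W_\gamma$ is a specified member of $([\kappa]^{<\kappa})^V$.
\end{enumerate}
We force with the finite partial functions from $\kappa$ to $\omega$ which separate all pairs of $\Gamma_\gamma$ within their domains. Any point can be added to the domain with a sufficiently large value. So the generic function separates all pairs in $\Gamma_\gamma$.

Here we call a condition $p$ {\bf determined} if there is a finite set $a_p\subseteq\kappa$ such that $\dom p(0)=[a_p]^2$ and, for each $\gamma>0$ in the support of $p$, the coordinate $p(\gamma)$ is a ground model function with domain contained in $a_p$. At stages of the first kind we also require that $p\rest\gamma$ decide $\dot c_\gamma$ on $\dom p(\gamma)$. These conditions are dense, by induction on the length of the iteration: decide the last coordinate and the relevant values of $\dot c_\gamma$, apply the induction hypothesis, and enlarge $a_p$ and $p(0)$.

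Call determined conditions $p,q$ {\bf twins} if, with $R=a_p\cap a_q$, the functions $p(0)$ and $q(0)$ agree on $[R]^2$, and $p(\gamma)\rest R=q(\gamma)\rest R$ for every $\gamma>0$ in both supports. Twins have a common extension $r$, defined as follows. Let $r(\gamma)=p(\gamma)\cup q(\gamma)$ for $\gamma>0$. Let $r(0)$ extend $p(0)\cup q(0)$ by giving the value $0$ to each new pair, that is, each $\{x,y\}$ with $x\in a_p\setminus R$ and $y\in a_q\setminus R$. A pair from $\dom r(\gamma)$ lies within $\dom p(\gamma)$, lies within $\dom q(\gamma)$, or is new. So by induction each $r\rest\gamma$ is a condition. The same induction allows us to give one new pair $\{x,y\}$ an arbitrary value, provided that

\begin{quote}
$(\dagger)$\quad whenever $\gamma>0$, $x\in\dom p(\gamma)$ and $y\in\dom q(\gamma)$, every common extension of $p\rest\gamma$ and $q\rest\gamma$ forces $\{x,y\}\notin\dot\Gamma_\gamma$.
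\end{quote}

By the $\Delta$-system lemma, applied to the supports and to the sets $a_p$, any uncountable set of determined conditions contains uncountably many pairwise twins. Hence the iteration is c.c.c. By bookkeeping we can arrange that every $c\colon\kappa\to2$ in the final model and every $W\in([\kappa]^{<\kappa})^V$ is treated. By the chain condition, every subset of $\kappa$ of size less than $\kappa$ is covered by such a $W$. So the space is normal and ${<}\kappa$-cwH, by Lemma~\ref{graph}.

Suppose that some condition forces that $\dot k\colon\kappa\to\omega$ separates all pairs. Recursively choose points $x_i\in\kappa$ and determined extensions $p_i$ of that condition, for $i<\omega_1$, so that $x_i\in a_{p_i}$ and $p_i$ forces a value $n_i$ for $\dot k(x_i)$. We require, for each $l<i$, that $x_i$ lie outside $a_{p_l}$ and outside $W_\gamma$ for every stage $\gamma$ of the second kind in the support of $p_l$. This is possible because $\kappa$ has uncountable cofinality.

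Pass to an uncountable set of indices on which the supports and the sets $a_{p_i}$ form $\Delta$-systems, the $p_i$ are twins, and $n_i=n$ is constant. We may also assume, for each stage $\gamma$ of the first kind in the root of the supports, that the value forced by $p_i\rest\gamma$ for $\dot c_\gamma(x_i)$ is the same for all $i$ with $x_i\in\dom p_i(\gamma)$.

Take three of these indices, $l<i<i'$. The root of the sets $a_{p_i}$ is contained in $a_{p_l}$, so $\{x_i,x_{i'}\}$ is a new pair for the twins $p_i,p_{i'}$. It satisfies $(\dagger)$. At stages of the first kind the two points have the same colour. At stages of the second kind they lie outside $W_\gamma$, because $\gamma$ is also in the support of $p_l$. So some common extension of $p_i$ and $p_{i'}$ forces $w(x_i,x_{i'})=n+1$. It forces that $\dot k$ does not separate these two points, a contradiction.
\end{proof}

In Theorem~\ref{main} the cardinal $\kappa$ is a fixed point of the aleph function, and we have made no attempt to minimize the large cardinal hypothesis. This leaves two questions.

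\begin{quote}
Can Tall's conjecture fail at $\aleph_{\omega_1}$, with $\aleph_{\omega_1}$ a strong limit? What is the exact consistency strength of its failure?
\end{quote}

\end{document}
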